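# A short proof that the Nash product rule is contribution incentive-compatible

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandl, Brandt, Greger, Peters, Stricker and Suksompong proved that under the Nash product rule, an agent who contributes an extra amount $\varepsilon$ gains at least $\varepsilon$ in utility. We derive this theorem in a few lines from the first-order conditions and one application of the Cauchy–Schwarz inequality. Exchanging the roles of the two optima in the argument proves a stronger inequality that the same authors conjectured. The argument also extends to coalitions.

## 1. The theorem and its background

There are finitely many agents and finitely many projects. Agent $j$ has a utility $u_j(x)\ge 0$ per unit of money spent on project $x$. As in [1], each $u_j$ is nonzero and is scaled so that its least positive value is $1$. In particular,
$$u_j(x)^2\ge u_j(x)\qquad\text{for all } j \text{ and } x.$$

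A *distribution* $\delta$ assigns an amount $\delta(x)\ge0$ to each project. It gives agent $j$ utility $u_j(\delta)=\sum_x\delta(x)u_j(x)$. A *profile* $C$ lists the agents' contributions $C_j\ge 0$, and we write $|C|=\sum_j C_j$. A *Nash distribution* for $C$ is a distribution that maximizes
$$\prod_{j:\,C_j>0}u_j(\delta)^{C_j}\qquad\text{subject to}\qquad \sum_x\delta(x)=|C|.$$
The Nash product rule selects such a distribution. The main theorem of [1] says that this rule is *contribution incentive-compatible*.

**Theorem 1** (Brandl et al. [1, Theorem 3]). *Let $C'$ be obtained from a profile $C$ by raising agent $i$'s contribution by $\varepsilon>0$. Let $\delta$ and $\delta'$ be any Nash distributions for $C$ and $C'$, respectively. Then*
$$u_i(\delta')\ge u_i(\delta)+\varepsilon .$$

Ties may be broken arbitrarily, and the cases $C_i=0$ and $|C|=0$ are included. The budgets in [1] only restrict the set of profiles, so we omit them.

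### Previous work

Aziz, Bogomolnaia and Moulin [2] proved a weaker property, strict participation, for utilities in $\{0,1\}$.

The proof of Theorem 1 in [1] uses a technique that the authors credit to Fedor Nazarov. It follows the optimum as $C_i$ varies, bounds a one-sided derivative of agent $i$'s utility by a second-order perturbation analysis, and integrates the resulting differential inequality. It rests on seven lemmas, which cover uniqueness and continuity of the optimal utilities, the local geometry of the utility polytope, and error estimates. The authors write: "We are not aware of a simpler proof using the first-order conditions" [1, §4.3]. On the basis of computational experiments, they also conjecture a stronger inequality [1, §5].

Recent papers [3, 4] cite [1] for the rule's participation incentives. I know of no other proof of Theorem 1 and of no earlier proof of the conjecture.

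### What is new

1. **A short, self-contained proof of Theorem 1** (§2). It compares $\delta$ and $\delta'$ directly. It needs no intermediate profiles, uniqueness, continuity, Taylor estimates or integration.
2. **A proof of the conjecture** of [1, §5] (§3).
3. **An extension of Theorem 1 to coalitions** (§4).

Section 2 alone is the complete proof of Theorem 1.

## 2. The proof

We use the standard first-order condition. It is familiar from log-optimal portfolios [5, Chapter 16] and Lindahl equilibrium [6], and it also appears in [1]. We include its proof.

**Lemma.** *Let $\delta$ be a Nash distribution for $C$. Then $u_j(\delta)>0$ whenever $C_j>0$, and every project $x$ satisfies*
$$p(x):=\sum_{j:\,C_j>0}\frac{C_j\,u_j(x)}{u_j(\delta)}\le 1,\qquad\text{with equality if }\delta(x)>0 .$$

*Proof.* This is trivial if $|C|=0$. Otherwise the uniform distribution has a positive Nash product, and hence so does $\delta$. Now move a fraction $t$ of all the money to $x$. The logarithm of the Nash product becomes
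$$\sum_{j:\,C_j>0} C_j\log\big((1-t)\,u_j(\delta)+t\,|C|\,u_j(x)\big).$$
Its derivative at $t=0$ is $|C|\,(p(x)-1)$, so optimality gives $p(x)\le1$. Since $\sum_x\delta(x)p(x)=|C|=\sum_x\delta(x)$, equality holds wherever $\delta(x)>0$. ∎

**Proof of Theorem 1.** Write $U_j=u_j(\delta)$, $V_j=u_j(\delta')$ and $s=\varepsilon/V_i$. All sums over $j$ range over the agents with $C_j>0$. By the Lemma, $V_i$ and all denominators below are positive. Applied to $\delta$ and to $\delta'$, the Lemma gives
$$p(x)=\sum_j\frac{C_ju_j(x)}{U_j}\le 1,\qquad\text{with equality if }\delta(x)>0,\tag{1}$$
$$q(x):=\sum_j\frac{C_ju_j(x)}{V_j}\le 1-s\,u_i(x),\qquad\text{with equality if }\delta'(x)>0.\tag{2}$$
In (2), the term due to the extra contribution has been moved to the right.

By Cauchy–Schwarz and (1),
$$q(x)^2\;\le\;\Big(\sum_j\frac{C_ju_j(x)}{U_j}\Big)\Big(\sum_j\frac{C_ju_j(x)\,U_j}{V_j^2}\Big)\;\le\;\sum_j\frac{C_ju_j(x)\,U_j}{V_j^2}.$$
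Multiply by $\delta'(x)$ and sum over $x$. Since $\sum_x\delta'(x)u_j(x)=V_j$ and $\sum_x\delta(x)u_j(x)=U_j$, we get
$$\sum_x\delta'(x)\,q(x)^2\;\le\;\sum_j\frac{C_jU_j}{V_j}\;=\;\sum_x\delta(x)\,q(x).\tag{3}$$
Substitute (2), as an equality on the left and as an inequality on the right, and expand:
$$(|C|+\varepsilon)-2sV_i+s^2\sum_x\delta'(x)u_i(x)^2\;\le\;|C|-sU_i .$$
Since $\varepsilon=sV_i$, rearranging and dividing by $s$ gives
$$V_i-U_i\;\ge\; s\sum_x\delta'(x)u_i(x)^2\;\ge\; s\sum_x\delta'(x)u_i(x)\;=\;\varepsilon. \qquad ∎$$

## 3. The conjectured strengthening

Keep the setting of Theorem 1 and assume $u_i(\delta)>0$, which is automatic if $C_i>0$. Let $\delta_\varepsilon$ divide the amount $\varepsilon$ among the projects in proportion to the utility that agent $i$ derives from them under $\delta$:
$$\delta_\varepsilon(x)=\varepsilon\,\pi(x),\qquad \pi(x)=\frac{\delta(x)u_i(x)}{u_i(\delta)}.$$
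Brandl et al. [1, §5] conjectured that contributing $\varepsilon$ to the pool is at least as good for agent $i$ as spending it privately according to $\delta_\varepsilon$.

(The normalizing constant printed in the arXiv version of [1] has an extra factor $|C|$ in its denominator. Their stated requirement that $\delta_\varepsilon$ have total $\varepsilon$ forces the constant used here.)

**Theorem 2.** *In this setting, $u_i(\delta')\ge u_i(\delta)+u_i(\delta_\varepsilon)$.*

*Proof.* Keep the notation of §2 and let $S=\{x:\delta(x)>0\}$. We apply Cauchy–Schwarz with $U$ and $V$ exchanged. For $x\in S$, (1) and (2) give
$$1=p(x)^2\;\le\; q(x)\sum_j\frac{C_ju_j(x)V_j}{U_j^2}\;\le\;\big(1-s\,u_i(x)\big)\sum_j\frac{C_ju_j(x)V_j}{U_j^2}.$$
In particular, $1-s\,u_i(x)>0$ on $S$. Divide by this factor, multiply by $\delta(x)$, and sum over $S$:
$$\sum_{x\in S}\frac{\delta(x)}{1-s\,u_i(x)}\;\le\;\sum_j\frac{C_jV_j}{U_j}\;=\;\sum_x\delta'(x)p(x)\;\le\;|C|+\varepsilon .$$
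Subtract $\sum_{x\in S}\delta(x)=|C|$ and divide by $\varepsilon=sV_i$ to obtain
$$\sum_{x\in S}\frac{\delta(x)u_i(x)}{V_i-\varepsilon u_i(x)}\le 1 .$$
The denominators are positive, and $\pi$ is a probability vector on $S$. By convexity of $t\mapsto1/t$ on $(0,\infty)$,
$$1\;\ge\; U_i\sum_{x\in S}\frac{\pi(x)}{V_i-\varepsilon u_i(x)}\;\ge\;\frac{U_i}{\sum_{x\in S}\pi(x)\big(V_i-\varepsilon u_i(x)\big)}\;=\;\frac{U_i}{V_i-u_i(\delta_\varepsilon)} .$$
The last denominator is an average of positive numbers, so $V_i-u_i(\delta_\varepsilon)\ge U_i$. ∎

Together with the last line of §2, this shows that the proportional bound holds at both the old and the new optimum:
$$u_i(\delta')-u_i(\delta)\;\ge\;\varepsilon\,\max\left\{\frac{\sum_x\delta(x)u_i(x)^2}{u_i(\delta)},\ \frac{\sum_x\delta'(x)u_i(x)^2}{u_i(\delta')}\right\}.$$

## 4. Coalitions

As in [1], an agent's *payoff* is her utility minus her contribution.

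**Theorem 3.** *Let $T$ be a nonempty set of agents, and let $C'$ be obtained from $C$ by raising the contribution of each $i\in T$ by $\varepsilon_i>0$. Let $\delta$ and $\delta'$ be Nash distributions for $C$ and $C'$, respectively. Then*
$$\sum_{i\in T}\frac{\varepsilon_i}{u_i(\delta')}\,\big(u_i(\delta')-u_i(\delta)-\varepsilon_i\big)\;\ge\;0 .$$
*Consequently, if all members of a group lower their contributions and one member's payoff strictly rises, then another member's payoff strictly falls.*

*Proof.* Define $U_j$, $V_j$ and $q$ as in §2. Put $s_i=\varepsilon_i/V_i$ for $i\in T$, and $z(x)=\sum_{i\in T}s_iu_i(x)$. By the Lemma, (2) holds with $z(x)$ in place of $s\,u_i(x)$. The derivation of (3) is unchanged, so
$$\sum_x\delta'(x)\big(1-z(x)\big)^2\le\sum_x\delta(x)\big(1-z(x)\big).$$
Expand, using $|C'|-|C|=\sum_{i\in T}s_iV_i$. Since $z(x)^2\ge\sum_{i\in T}s_i^2u_i(x)^2\ge\sum_{i\in T}s_i^2u_i(x)$, we obtain
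$$\sum_{i\in T}s_i(V_i-U_i)\;\ge\;\sum_x\delta'(x)z(x)^2\;\ge\;\sum_{i\in T}s_i^2V_i\;=\;\sum_{i\in T}s_i\varepsilon_i .$$
This is the stated inequality. For the consequence, note that $V_i-U_i-\varepsilon_i$ is the payoff that agent $i$ loses when the group moves from $C'$ to $C$, and that all weights $s_i$ are positive. ∎
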